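\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}

\title{The Inverse of an Indefinite\\ Convection-Diffusion Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive from a single telescoping sum the theorem of Davies that a
non-self-adjoint tridiagonal matrix from the theory of thin liquid
films has a Hilbert-Schmidt inverse. The argument includes the
critical value of the parameter and bounds the Hilbert-Schmidt norm by
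$\pi/\sqrt{6}$, which is the best uniform constant.

MSC-class: 47B36, 47B10, 34Lxx, 76Rxx

keywords: non-self-adjoint, tridiagonal matrix, Hilbert-Schmidt,
discrete spectrum, summation by parts.
\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{BOS} modelled a film of liquid on
the inner wall of a rotating cylinder by the equation
$\partial f/\partial t=Hf$, where
\[
Hf=\eps\,(\sin(\theta)f')'+f'
\]
and $f$ is $2\pi$-periodic in $\theta$. Because the leading
coefficient changes sign, it is not evident that $H$ has discrete
spectrum. Davies \cite[Theorem~10]{D} established this for $0<\eps<2$
by showing that the matrix $A_+$, which represents $-iH$ on the
positive Fourier modes, has an explicit Hilbert-Schmidt inverse. His
proof depends on the rates of growth and decay of two solutions of a
recurrence relation. These are found by means of four inductive
comparison lemmas and a limiting procedure.

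The other proofs known to us work in the variable $\theta$, and have
to examine the singular points $0$ and $\pm\pi$. Chugunova and
Pelinovsky \cite{CP} combine such an examination with an energy
estimate. Chugunova and Strauss \cite{CS} factorize $H$ and invert one
factor by proving that a singular first order operator is
self-adjoint. Chugunova, Karabash and Pyatkov \cite{CKP} integrate the
equation and apply a weighted Hardy inequality. The most direct route
is that of Boulton, Levitin and Marletta \cite{BLM} and Boulton,
Marletta and Rule \cite{BMR}, who allow more general coefficients.
They solve the equation on two half-intervals, match the solutions at
the singular points and find that the Green function is bounded. To
reach Davies's statement by any of these routes one must also identify
the domain obtained with the maximal domain of the matrix, and then
compute the matrix of the inverse.

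Our purpose is to show that neither growth estimates nor singular
differential equations are needed. Identity (\ref{energy}) below,
applied to the solution of the homogeneous equation, proves that $A_+$
is one-one. Applied to a column of the proposed inverse, it proves
that the inverse is Hilbert-Schmidt, since the boundary term is
negative and may be discarded. The entire proof consists of
Lemmas~\ref{inj} and \ref{sub} and Theorem~\ref{main}. The last
section is a supplement on which the proof does not depend.

The ingredients have the following sources. The matrix formulation and
the formula for the inverse are from \cite{D}. Obtaining square
summability from the sign of a boundary term is Weyl's classical
device; see \cite[Chapter~1]{Akh} for Jacobi matrices. The accretivity
of $A_+$, which (\ref{energy}) expresses, was used in \cite{CKP} to
prove completeness of the eigenvectors. Lemma~\ref{inj} is a discrete
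relative of the positivity of $1+\frac{\eps}{2}\cos\theta$ exploited
in \cite{CP,CS}. Lemma~\ref{sub} is an instance of Laplace's method
for recurrences, and its integrals are, up to a constant, the moments
of the weight with which Weir \cite{W} proved that the eigenvalues are
real. The operator is also the subject of \cite{CV}, which we have not
been able to consult.

\section{The Problem in Matrix Form}

Let $\Z_+=\{1,2,\ldots\}$ and $b_n=\eps n(n+1)/2$. For an arbitrary
sequence $v$ on $\Z_+$ we put
\[
(Lv)_n=b_{n-1}v_{n-1}+nv_n-b_nv_{n+1}\qquad (n\geq 1),
\]
the first term being absent for $n=1$ because $b_0=0$. This is the
action of $-iH$ on the coefficients of
$\sum_{n\geq 1}v_n\rme^{in\theta}$. The constants are annihilated by
$H$, and on the negative modes one obtains a copy of $-L$. As in
\cite{D}, the operator $A_+$ is the restriction of $L$ to the maximal
domain
\[
\Dom(A_+)=\{v\in l^2(\Z_+):Lv\in l^2(\Z_+)\}.
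\]

\medskip
\noindent{\bf Hypothesis} Throughout the paper $0<\eps\leq 2$.
\medskip

The off-diagonal terms in $\sum v_m(Lv)_m$ telescope. Every real
sequence $v$ therefore satisfies
\begin{equation}
\sum_{m=1}^M mv_m^2=\sum_{m=1}^M v_m(Lv)_m+b_Mv_Mv_{M+1}
\qquad (M\geq 1).\label{energy}
\end{equation}

Define $\phi$ by $\phi_1=1$ and $L\phi=0$, that is
\begin{equation}
b_n\phi_{n+1}=b_{n-1}\phi_{n-1}+n\phi_n\qquad (n\geq 1).\label{phirec}
\end{equation}
All its terms are positive, $\phi_2=1/\eps$, and every solution of
$Lv=0$ is a multiple of $\phi$.

\begin{lemma}\label{inj}
The sequence $\phi$ is not in $l^2(\Z_+)$. Hence $\Ker(A_+)=\{0\}$.
\end{lemma}

\Proof Put $v=\phi$ in (\ref{energy}), divide by $M(M+1)$ and sum over
$M$. All terms are positive and $\sum_{M\geq m}1/(M(M+1))=1/m$, so
\[
\sum_{m=1}^\infty\phi_m^2
=\frac{\eps}{2}\sum_{M=1}^\infty\phi_M\phi_{M+1}
\leq\frac12\sum_{M=1}^\infty(\phi_M^2+\phi_{M+1}^2)
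=\sum_{m=1}^\infty\phi_m^2-\frac12 .
\]
This is impossible if the sum is finite.

\medskip
We also need a solution of the recurrence whose signs alternate.

\begin{lemma}\label{sub}
Let $c=1+1/\eps$ and $g(s)=(2\tanh(s/2))^{1/\eps}$. The positive
numbers
\[
w_n=\frac{1}{\Gamma(c)}\int_0^\infty \rme^{-ns}g(s)\,\rmd s
\qquad (n\geq 1)
\]
satisfy $\lim_{n\to\infty}n^cw_n=1$ and
\begin{equation}
b_{n-1}w_{n-1}=nw_n+b_nw_{n+1}\qquad (n\geq 2).\label{wrec}
\end{equation}
\end{lemma}

\Proof If $n\geq 2$ then $(\rme^{-(n-1)s}-\rme^{-(n+1)s})g(s)$
vanishes at $0$ and at $\infty$. We integrate its derivative, using
$\sinh(s)g'(s)=g(s)/\eps$, and obtain
\[
-(n-1)w_{n-1}+(n+1)w_{n+1}+\frac{2}{\eps}w_n=0 .
\]
Multiplication by $\eps n/2$ gives (\ref{wrec}). Since $\tanh y\leq y$
for $y\geq 0$, dominated convergence yields
\[
\Gamma(c)\,n^cw_n=\int_0^\infty\rme^{-x}
\left(2n\tanh\frac{x}{2n}\right)^{1/\eps}\rmd x
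\to\int_0^\infty\rme^{-x}x^{1/\eps}\,\rmd x=\Gamma(c).
\]

\medskip
Put $\psi_n=(-1)^nw_n$, so that (\ref{wrec}) reads $(L\psi)_n=0$ for
$n\geq 2$. These equations have a two-dimensional solution space,
which contains $\phi\notin l^2(\Z_+)$. Thus $\psi$ is the only
solution with $(-1)^nn^c\psi_n\to 1$, and it is the subordinate
solution of \cite{D}. The limit in Lemma~\ref{sub} serves only to make
this identification; the next section uses just (\ref{wrec}) and the
positivity of $w$.

\section{Construction of the Inverse}

Following \cite{D}, we introduce the positive numbers
\[
\sig_n=b_{n-1}\phi_{n-1}w_n+n\phi_nw_n+b_n\phi_nw_{n+1}.
\]
Rewriting the first two terms by (\ref{phirec}) gives
\begin{equation}
\sig_n=b_n(\phi_{n+1}w_n+\phi_nw_{n+1})\qquad (n\geq 1).\label{wronsk}
\end{equation}
Rewriting instead the last two by (\ref{wrec}) gives the same
expression with $n-1$ in place of $n$, for $n\geq 2$. Hence $\sig_n$
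is a constant, which we call $\sig$.

\begin{theorem}\label{main}
Let $0<\eps\leq 2$ and
\[
\rho_{m,n}=\left\{\begin{array}{ll}
(-1)^n\phi_m\psi_n/\sig_n & \mbox{ if $m\leq n$,}\\
(-1)^n\psi_m\phi_n/\sig_n & \mbox{ if $m>n$.}
\end{array}\right.
\]
Then
\[
\sum_{m,n=1}^\infty\rho_{m,n}^2\leq\frac{\pi^2}{6},
\]
so $(Rf)_m=\sum_n\rho_{m,n}f_n$ defines a Hilbert-Schmidt operator on
$l^2(\Z_+)$. For every $f\in l^2(\Z_+)$ one has $Rf\in\Dom(A_+)$ and
$A_+Rf=f$. Moreover $0\notin\Spec(A_+)$ and $R=A_+^{-1}$.
\end{theorem}

\Proof Fix $n$ and let $v_m=\rho_{m,n}$. The two formulae for $\rho$
agree at $m=n$, so $v$ is a multiple of $\phi$ on $m\leq n$ and of
$\psi$ on $m\geq n$. It follows that $(Lv)_m=0$ for $m\neq n$, while
$(Lv)_n=1$ by the definition of $\sig_n$.

For $M\geq n$ we have $v_Mv_{M+1}<0$, because $\psi$ alternates in
sign. Dropping this term from (\ref{energy}) and letting $M\to\infty$
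gives $\sum_m mv_m^2\leq v_n$. In particular $nv_n^2\leq v_n$, so
$v_n\leq 1/n$ and
\[
\sum_{m=1}^\infty m\rho_{m,n}^2\leq\frac1n .
\]
Since $\sig_n$ is constant, $|\rho_{m,n}|=|\rho_{n,m}|$. Therefore
\[
\sum_{m,n}\rho_{m,n}^2
\leq\sum_{m,n}\frac12\left(\frac mn+\frac nm\right)\rho_{m,n}^2
=\sum_n\frac1n\sum_m m\rho_{m,n}^2
\leq\sum_n\frac1{n^2}=\frac{\pi^2}{6}.
\]

Let $f\in l^2(\Z_+)$. Each row of $L$ has at most three non-zero
entries, so $L$ may be applied term by term to the convergent series
defining $Rf$, and this gives $LRf=f$. Thus $Rf\in\Dom(A_+)$ and
$A_+Rf=f$. As $A_+$ is one-one by Lemma~\ref{inj}, the bounded
operator $R$ is its inverse.

\begin{corollary}
The spectrum of $A_+$ consists of isolated eigenvalues of finite
multiplicity.
\end{corollary}

\Proof Apply the Riesz-Schauder theorem to the compact operator
$A_+^{-1}$.

\medskip
No constant smaller than $\pi^2/6$ is valid for all $\eps$. Indeed
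$w_{n+1}\leq w_n$, and $\phi_{n-1}\leq\eps n\phi_n/2$ by
(\ref{phirec}), so for each fixed $n$
\[
\rho_{n,n}^{-1}=n+b_{n-1}\phi_{n-1}/\phi_n+b_nw_{n+1}/w_n\to n
\qquad\mbox{as }\eps\to 0 .
\]
The range of $\eps$ cannot be enlarged either, since $0$ is an
eigenvalue of $A_+$ when $\eps>2$; see \cite[Corollary~2]{D}.

\section{Dependence on the Eigenvalue Parameter}

The comparison lemmas of \cite{D} also provide pointwise bounds on
$\rho$ and a continuous function whose zeros are eigenvalues. We show
that they can be dispensed with for these purposes too. Constants
$C_i$ depend only on $\eps$, and $a=c-2=-1+1/\eps$.

By Lemma~\ref{sub} the sequence $n^cw_n$ is bounded above and away
from zero, and by (\ref{wronsk})
\[
\phi_n\leq\frac{\sig}{b_nw_{n+1}}\leq C_1n^a .
\]
Hence $|\rho_{m,n}|=|\rho_{n,m}|\leq C_2m^an^{-c}$ for $m\leq n$,
which are the pointwise bounds of \cite{D}. The next result extends
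\cite[Theorem~13]{D} to complex $\lam$ by the standard Volterra
iteration.

\begin{theorem}
For each $\lam\in\C$ there is exactly one sequence $v_\lam$ such that
$(Lv_\lam)_n=\lam v_{\lam,n}$ for $n\geq 2$ and
$(-1)^nn^cv_{\lam,n}\to 1$. Its terms are entire functions of $\lam$,
and the eigenvalues of $A_+$ are the zeros of
$\eps v_{\lam,2}-(1-\lam)v_{\lam,1}$.
\end{theorem}

\Proof Put $\kappa_{m,n}=\rho_{m,n}-(-1)^n\psi_m\phi_n/\sig$ and
$(Ku)_m=\sum_n\kappa_{m,n}u_n$. Whenever these series converge,
$(LKu)_m=u_m$ for $m\geq 2$. We have $\kappa_{m,n}=0$ for $n\leq m$,
and for $n>m$
\[
|\kappa_{m,n}|w_n\leq C_3(m^an^{-2c}+m^{-c}n^{a-c})\leq C_4w_mn^{-2},
\]
because $a+c>0$ and $a-c=-2$. Since
$\sum_{n>m}n^{-j-2}\leq m^{-j-1}/(j+1)$, induction on $j$ gives
\[
|(K^j\psi)_m|\leq w_m(C_4/m)^j/j!\,.
\]
The series $v=v_\lam=\sum_{j\geq 0}\lam^jK^j\psi$ therefore has entire
terms and the required properties.

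If $u$ solves the same equations for $n\geq 2$, then
$(-1)^nb_n(u_{n+1}v_n-u_nv_{n+1})$ does not depend on $n\geq 1$. If it
vanishes, $u$ is a multiple of $v$. If not,
$|u_n|+|u_{n+1}|\geq\delta n^a$ for some $\delta>0$ and all $n$, so
$u\notin l^2(\Z_+)$ because $a\geq-1/2$. This proves uniqueness. It
also shows that $\lam$ is an eigenvalue if and only if $v$ satisfies
the remaining equation $(Lv)_1=\lam v_1$, which is
$\eps v_2=(1-\lam)v_1$.

\end{document}
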